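\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[pdfencoding=auto]{hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\D^{\mathsf{b}}}
\newcommand{\Dsg}{\D_{\mathsf{sg}}}
\newcommand{\Dcsg}{\D_{\mathsf{csg}}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Thick}{\mathsf{Thick}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\KInj}{\mathsf{KInj}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\stmod}{\mathsf{stmod}}
\newcommand{\StMod}{\mathsf{StMod}}
\newcommand{\ik}{\mathsf{i}k}
\newcommand{\pk}{\mathsf{p}k}
\newcommand{\tk}{\mathsf{t}k}
\newcommand{\phat}{{}^{\wedge}_p}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
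\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Hypersurfaces and finite representation type for $C^*BG$]
{The finite groups for which $C^*BG$ is a hypersurface or has a
singularity category of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite groups $G$ for which the mod $p$ Betti numbers
of $\Omega BG\phat$ are bounded, that is, for which $C^*BG$ is a
hypersurface. They are the groups for which $O^p(G)$ has cyclic,
dihedral, semidihedral or generalised quaternion Sylow $p$-subgroups,
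together with one further family, of rank two, at each odd prime. From
this we obtain the complete list of groups for which the singularity
category of $C^*BG$ has finite representation type, and identify each
non-zero such category with the stable category of a Brauer tree
algebra. The cosingularity category has finite representation type
exactly when the Sylow $p$-subgroups are cyclic. The classification of
finite simple groups is not used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide which finite groups have cochains
with the mildest kinds of singularity. Let $G$ be a finite group, let
$k$ be an algebraically closed field of characteristic $p$, and let
$C^*BG$ be the cochains on $BG$ with coefficients in $k$. Dwyer,
Greenlees and Iyengar~\cite{DGI} showed that $C^*BG$ resembles a
Gorenstein local ring, with the loop space homology
$H_*\Omega BG\phat$ as the Ext algebra of its residue field. Following
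Greenlees and Stevenson~\cite{GS}, we write $\Db(C^*BG)$ for the derived
category of modules with finitely generated cohomology. Its quotients
by $\Thick(C^*BG)$ and by $\Thick(k)$ are the singularity category
$\Dsg(C^*BG)$ and the cosingularity category $\Dcsg(C^*BG)$. The
singularity category vanishes exactly when $G$ is $p$-nilpotent, and
Greenlees~\cite{G25} proposes using it to arrange the other groups in a
hierarchy.

The first levels of this hierarchy have been explored by calculating
with particular Sylow subgroups. For cyclic Sylow subgroups, Benson and
Greenlees~\cite{BG} proved that both categories have finitely many
indecomposable objects. Their analysis depends on the periodicity of
$H_*\Omega BG\phat$. For dihedral, semidihedral and generalised
quaternion Sylow subgroups, the loop space homology was computed by
Levi~\cite{Levi} and is again eventually periodic, and
Benson~\cite{Btame} describes the two categories in several of these
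cases.

We work in the opposite direction, and find all groups with this
behaviour. A commutative Noetherian local ring is a hypersurface if and
only if the Betti numbers of its residue field are bounded. In line with
the growth condition of Benson, Greenlees and Shamir~\cite{BGS}, we say
that $C^*BG$ is a \emph{hypersurface} if condition (i) below holds. We
count the Klein four group as dihedral.

\begin{theorem}\label{th:hyper}
Let $G$ be a finite group, and let $P_0$ be a Sylow $p$-subgroup of
$G_0=O^p(G)$. The following are equivalent.
\begin{enumerate}
\item[\rm (i)] The dimensions of the spaces $H_n\Omega BG\phat$ are bounded.
\item[\rm (ii)] $\liminf_{n\to\infty} n^{-2}\sum_{i\le n}\dim H_i\Omega BG\phat=0$.
\item[\rm (iii)] $\Sigma^nk\cong k$ in $\Dsg(C^*BG)$ for some $n>0$.
\item[\rm (iv)] One of the following holds:
\begin{enumerate}
\item[\rm (a)] $P_0$ is cyclic;
\item[\rm (b)] $p=2$ and $P_0$ is dihedral, semidihedral or generalised quaternion;
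\item[\rm (c)] $p$ is odd, $P_0\cong\bZ/p\times\bZ/p$, and
$N_{G_0}(P_0)/C_{G_0}(P_0)$ is dihedral of order $2(p+1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Cases (a) and (b) say that $kG_0$ has finite or tame representation
type. In case (c) it is wild, but the Poincar\'e series of
$\Omega BG_0\phat$ is only $(1+t^3)/(1-t^2)$. Examples are the
alternating group $A_8$ for $p=3$ and the Janko group $J_2$ for $p=5$.
The theorem also has a consequence for ordinary cohomology rings.

\begin{corollary}\label{co:one-relation}
Let $G$ have even order and no subgroup of index two. Then
$H^*(G,\bF_2)$ is a polynomial ring modulo a single relation if and only
if the Sylow $2$-subgroups of $G$ are dihedral, semidihedral or
generalised quaternion.
\end{corollary}

We say that an additive category has \emph{finite representation type}
if it has finitely many isomorphism classes of indecomposable objects,
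and every object is a finite direct sum of indecomposables.

\begin{theorem}\label{th:frt}
Let $G$ be a finite group with Sylow $p$-subgroup $P$.
\begin{enumerate}
\item[\rm (i)] $\Dcsg(C^*BG)$ has finite representation type if and only
if $P$ is cyclic.
\item[\rm (ii)] If $G$ is not $p$-nilpotent, then $\Dsg(C^*BG)$ has
finite representation type if and only if $G$ appears in the table
below. It is then triangle equivalent to the stable module category of
a Brauer tree algebra with $e$ edges and exceptional multiplicity $\mu$.
\end{enumerate}
\[
\begin{array}{l|l|c|c}
P&G&e&\mu\\ \hline
\text{cyclic of order }p^n&\text{inertial index }q>1&q-1&(p^n-1)/q\\
\text{dihedral of order }4m&\text{one class of involutions}&2&m\\
\text{dihedral of order }4m&\text{two classes of involutions}&1&m\\
\text{semidihedral of order }4m&\text{$2$-nilpotent involution centralisers}&1&m
\end{array}
\]
\end{theorem}

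In each row there are $e^2\mu$ indecomposables, and the
Auslander--Reiten quiver is a cylinder of height $e\mu$ and
circumference $e$. So only Dynkin type $A$ occurs. The first row
recovers the count in~\cite{BG}, and for the dihedral rows
compare~\cite{Btame}. The equivalences come from the following
description, which also covers many groups of infinite type.

\begin{theorem}\label{th:model}
Suppose that the centraliser of every element of order $p$ in $G$ is
$p$-nilpotent. Let $\Lambda$ be the principal block of $kG$, let $I$ be
the sum of the injective hulls of its non-trivial simple modules, and
let $\Gamma$ be the symmetric algebra $\End_\Lambda(I)^{\mathsf{op}}$.
Then
\[ \Dsg(C^*BG)\simeq\stmod(\Gamma),\qquad
\Dcsg(C^*BG)\simeq\stmod(\Lambda). \]
\end{theorem}

The main step is the implication (ii)$\Rightarrow$(iv) of
Theorem~\ref{th:hyper}. In Section~\ref{se:Hopf} we use the Bockstein
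spectral sequence to show that slow growth leaves room for only one odd
degree generator in the cohomology of the loop space. In
Section~\ref{se:one} we show that the corresponding class $w\in H^*BG$
is non-zero on every subgroup of order $p$. In Section~\ref{se:Sylow},
Steenrod operations force $w$ to be a quadratic form on each subgroup of
rank two, and the absence of rational zeros then determines the Sylow
subgroup. The converse is proved in Section~\ref{se:periodicity}, and
Theorems~\ref{th:frt} and~\ref{th:model} in
Sections~\ref{se:centralisers}--\ref{se:classification}.

Cohomology is graded positively. Coefficients are in $\bF_p$ for
topological statements, and in $k$ whenever modules over $C^*BG$ are
involved. We write $\cP^i$ for the Steenrod powers and $\beta$ for the
Bockstein, with $\cP^i=Sq^{2i}$ and $\beta=Sq^1$ if $p=2$. We use the
standard facts that the homotopy groups of $BG\phat$ are finite
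$p$-groups, and that its universal cover is $BG_0\phat$, with covering
group $G/G_0$; see~\cite{Levi}.

\section{Differential Hopf algebras}\label{se:Hopf}

In this section we show that each odd degree generator in the cohomology
of a rationally trivial loop space costs an order of growth. The method
is Browder's reduction to biprimitive Hopf algebras~\cite{Browder63}.

Hopf algebras in this section are over $\bF_p$, connected, graded
commutative, and finite dimensional in each degree. A differential has
degree one, and is both a derivation and a coderivation. For $n>0$, set
\[ f_n(t)=\begin{cases}1+t^n& n\text{ odd},\\
1+t^n+\dots+t^{(p-1)n}& n\text{ even}.\end{cases} \]
By Borel's theorem~\cite[Theorem~7.11]{MM}, a Hopf algebra $B$ is, as an
algebra, a tensor product of exterior algebras, polynomial algebras, and
polynomial algebras truncated at a power of $p$. So its Poincar\'e
series is $\prod_{n\in D(B)}f_n(t)$ for a multiset $D(B)$ of positive
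integers, and the series determines $D(B)$. The multiplicity of an odd
number $n$ in $D(B)$ is the dimension of the space of indecomposables of
degree $n$.

\begin{definition}
A \emph{chain} is a finite or infinite sequence $(a;b_1,b_2,\dots)$ of
positive integers, with $a$ odd, such that if we set
\[ a_1=a,\qquad a_{i+1}=a_i+(p-1)b_i, \]
then $b_i=a_i\pm1$ for each $i$. The \emph{value} of a finite chain
$(a;b_1,\dots,b_r)$, $r\ge0$, is the odd number $a_{r+1}$. We write
$D\rightsquigarrow D'$ if $D$ is a disjoint union of chains and of a
multiset of even numbers, in such a way that $D'$ consists of these even
numbers together with the values of the finite chains.
\end{definition}

Concatenating chains shows that $\rightsquigarrow$ is transitive. It
also shows that if $D_0\rightsquigarrow D_1\rightsquigarrow\cdots$, and
the multiplicities stabilise to give $D_\infty$, then
$D_0\rightsquigarrow D_\infty$. Indeed, a chain that is lengthened
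infinitely often has values tending to infinity, and contributes nothing
in the limit. So in a spectral sequence of Hopf algebras, if
$D(E_r)\rightsquigarrow D(E_{r+1})$ for every $r$, then
$D(E_r)\rightsquigarrow D(E_\infty)$.

\begin{proposition}\label{pr:moves}
If $(B,d)$ is a differential Hopf algebra then
$D(B)\rightsquigarrow D(H^*B)$.
\end{proposition}
\begin{proof}
Suppose first that $B$ is \emph{biprimitive}, meaning that it is
generated by its space $V$ of primitives and that $p$th powers vanish in
positive degrees. Then $B$ is the free graded commutative algebra on $V$
modulo $p$th powers. The differential preserves $V$, so $V$ is a sum of
one dimensional complexes and acyclic two dimensional complexes, and $B$
is a corresponding tensor product. A two dimensional summand gives a
factor $\Lambda(y)\otimes\bF_p[x]/(x^p)$, with $|y|=a$ odd and
$|x|=b=a\pm1$, in which $dy=x$ or $dx=y$. In either case the cohomology
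is exterior on $x^{p-1}y$, of degree $a+(p-1)b$. This proves the
proposition for $B$, and shows that $H^*B$ is again biprimitive.

Next suppose that $B$ is primitively generated, and filter it by the
spans of products of at most $n$ primitives. The $p$th power of a
primitive is primitive, so the associated graded is biprimitive. The
first case applies to every page of the spectral sequence, and gives
$D(B)=D(E_0)\rightsquigarrow D(E_\infty)=D(H^*B)$. Moreover $H^*B$ is
primitively generated. For by~\cite[Proposition~4.20]{MM}, this
condition says that the dual algebra is commutative with vanishing $p$th
powers, and that property passes to homology.

In general, filter $B$ by the powers of its augmentation ideal. The
associated graded is primitively generated, so the second case applies
to every page.
\end{proof}

\begin{theorem}\label{th:chains}
Let $Y$ be a connected loop space whose reduced integral homology groups
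are finite. Then $D(H^*Y)$ is a disjoint union of infinite chains. If
there are at least $c$ chains, then for some $\varepsilon>0$ we have
$\sum_{i\le n}\dim H^iY\ge\varepsilon n^c$ for all $n$.
\end{theorem}
\begin{proof}
The Bockstein spectral sequence is a spectral sequence of Hopf
algebras~\cite{Browder61}, with $E_1=H^*Y$ and $E_\infty=\bF_p$. So
$D(H^*Y)\rightsquigarrow\varnothing$, which is the first statement.

In a chain we have $a_{i+1}+1\le p(a_i+1)$. So $f_{b_1}\cdots f_{b_r}$
has degree less than $p^r(a+1)$, and its coefficients sum to $p^r$.
Multiplying over $c$ chains, we find a constant $C$ such that $H^*Y$ has
dimension at least $p^{cr}$ in degrees at most $Cp^r$, for every $r$.
\end{proof}

\section{Loop spaces with one odd generator}\label{se:one}

Throughout this section we make the following assumption.

\begin{hypothesis}\label{hy}
$X$ is a $2$-connected space whose homotopy groups are finite
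$p$-groups, and $D(H^*\Omega X)$ is a single infinite chain
$(a;b,b_2,b_3,\dots)$.
\end{hypothesis}

Write $a=2m-1$. Since $\Omega X$ is simply connected, we have $m\ge2$.
Each $b_i$ with $i\ge2$ is at least
\[ n_0=a+(p-1)b-1=\begin{cases}2p(m-1)&b=a-1,\\ 2pm-2&b=a+1,\end{cases} \]
and $a,b<n_0\le pb$. So $H^a\Omega X$ and $H^b\Omega X$ are one
dimensional, spanned by classes $y$ and $x$. Modulo decomposables, every
odd degree class is a scalar multiple of $y$. A decomposable primitive
is a $p$th power~\cite[Proposition~4.21]{MM}, so $y$ spans the
primitives of odd degree.

The space $X$ is $d$-connected, where $d=\min(a,b)\ge2$, so the
cohomology suspension $\sigma\colon H^{j+1}X\to H^j\Omega X$ is bijective
for $0<j<2d$. Thus $H^{2m}X$ and $H^{b+1}X$ are spanned by classes $w$
and $z$ with
\[ \sigma w=y,\qquad\sigma z=x. \]
If $b=a-1$ then $H_{2m-1}(X;\bZ)$ is a non-zero finite $p$-group, so $w$
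is the reduction of an integral class and $\beta w=0$.

\begin{lemma}\label{le:low}
In degrees at most $n_0$, $H^*X$ is spanned by the monomials $w^i$ and
$zw^i$.
\end{lemma}
\begin{proof}
Since $x$ and $y$ are primitive, the monomials $x^i$ and $x^iy$ with
$i<p$ are linearly independent. By the Poincar\'e series they span
$H^*\Omega X$ in degrees less than $n_0$. Dualising, the algebra
$H=H_*\Omega X$ agrees in these degrees with a polynomial algebra on a
generator of degree $b$ tensored with an exterior algebra on a generator
of degree $a$. Consider the multiplicative Rothenberg--Steenrod spectral
sequence
\[ \Ext^{i,j}_H(\bF_p,\bF_p)\Rightarrow H^{i+j}X. \]
In total degrees at most $n_0$ its $E_2$ page only involves $H$ in
degrees less than $n_0$. So in this range it agrees with
$\Lambda(z)\otimes\bF_p[w]$.
\end{proof}

In one case we need to go two degrees further.

\begin{lemma}\label{le:P1w}
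Suppose that $a=3$ and $b=2$. If $p$ is odd then $\cP^1w$ is a linear
combination of $\beta\cP^1z$ and $w^{(p+1)/2}$. If $p=2$ then $\cP^1w$
is a scalar multiple of $\beta\cP^1z=z^2$.
\end{lemma}
\begin{proof}
The class $\sigma\cP^1w$ is primitive of odd degree $2p+1\ne a$, so it
is zero. We compute the kernel of $\sigma$ in degree $2p+2$.

The group $\pi_3X$ is cyclic. Let $\psi\colon X\to K=K(\pi_3X,3)$ be the
Postnikov map. It is $4$-connected, so there are generators
$\iota\in H^3K$ and $\iota'\in H^4K$ pulling back to $z$ and $w$. In
degrees less than $2p=n_0$, the cohomology of $\Omega K$ agrees with
$\bF_p[\sigma\iota]\otimes\Lambda(\sigma\iota')$. So $\Omega\psi$ is a
homology isomorphism in these degrees.

The bar filtration of $X\simeq B\Omega X$ has first stage
$\Sigma\Omega X$ and quotients $\Sigma^j(\Omega X)^{\wedge j}$, and
similarly for $K$. Since both loop spaces are simply connected, $\psi$
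induces a homology isomorphism in degrees at most $2p+3$ on each
quotient with $j\ge2$. Hence
\[ H^{2p+2}(K,\Sigma\Omega K)\to H^{2p+2}(X,\Sigma\Omega X) \]
is onto. So the kernel of $\sigma$ on $H^{2p+2}X$ is the image of its
kernel on $H^{2p+2}K$. The latter space has a basis consisting of
$\cP^1\iota'$, $\beta\cP^1\iota$ and, for $p$ odd, $(\iota')^{(p+1)/2}$.
The first of these has non-zero suspension, and the others suspend to
zero.
\end{proof}

The next proposition is what allows us to ignore the rest of $H^*X$.

\begin{proposition}\label{pr:detect}
If $f\colon B\bZ/p\to X$ is non-zero on reduced cohomology, then
$f^*w\ne0$.
\end{proposition}
\begin{proof}
Give $B\bZ/p$ its usual cell structure, and let $\bar B$ be the simply
connected space obtained by collapsing the $1$-skeleton. Then
$H^1\bar B=0$, and $H^j\bar B\cong H^jB\bZ/p$ for $j\ne1$. Up to
homotopy, $f$ factors through $\bar B$. Pulling back the path fibration
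gives a principal fibration
\[ \Omega X\to Y\to\bar B. \]
The image of $\tilde H^*X$ in $H^*\bar B$ is non-zero and dies in
$H^*Y$, so the Serre spectral sequence has a non-zero differential. Let
$d_n$ be the first, and let $e_n$ generate $H^n\bar B$.

Since $d_n$ is linear over $H^*\bar B$, there is a class
$v\in H^*\Omega X$ with $d_nv=e_n\otimes v'\ne0$. The action of
$\Omega X$ on $Y$ makes the differentials linear over $H_*\Omega X$.
Acting by a homology class which pairs to $1$ with $v'$, we obtain
$u\in H^{n-1}\Omega X$ with $d_nu=\pm e_n$.

Let $R\subseteq H^*\Omega X$ be the subalgebra of permanent cycles. It
contains everything of degree at most $n-2$. Since $H^1\Omega X=0$, it
contains all decomposables of degree at most $n$. Suppose that $f^*w=0$.
Then $y\in R$, because $y$ transgresses to the image of $w$. So $R$
contains every class of odd degree at most $n$.

If $n$ is even, this contradicts $u\notin R$. If $n$ is odd, then
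$\beta u$ transgresses to $\pm\beta e_n$, which is non-zero in
$H^{n+1}\bar B$. This group is equal to $E_{n+1}^{n+1,0}$, because
$E_n^{1,n-1}=0$. So $\beta u\notin R$, again a contradiction.
\end{proof}

\section{The Sylow subgroup}\label{se:Sylow}

In this section we prove that (ii) implies (iv) in
Theorem~\ref{th:hyper}. Until Corollary~\ref{co:necessity}, we assume
that $X=BG\phat$ satisfies Hypothesis~\ref{hy}. The cohomology of a
subgroup is finitely generated as a module over $H^*BG$, so
Proposition~\ref{pr:detect} shows that
\begin{equation}\label{eq:detect}
\text{$w$ has non-zero restriction to every subgroup of order $p$.}
\end{equation}

For an elementary abelian group $E$, let $u_1,u_2,\dots$ be a basis of
$H^1BE$ and let $s_i=\beta u_i$. For a polynomial $g$ in the $s_i$ we
have
\[ \sum_j\lambda^j\cP^jg=g(s_1+\lambda s_1^p,s_2+\lambda s_2^p,\dots). \]
If $p$ is odd, the \emph{polynomial part} of a class is obtained by
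setting the $u_i$ equal to zero. This is a ring homomorphism commuting
with the $\cP^j$. The following is a variant of an argument of
Serre~\cite{Serre}.

\begin{lemma}\label{le:binary}
Let $g\in\bF_p[s_1,s_2]$ be a form of degree $m>0$ with no non-trivial
zero over $\bF_p$. If $g$ divides $\cP^ig$ for $0\le i<j$, then
$2j\le m$. In particular, if $m=2$ then $g$ does not divide $\cP^1g$.
\end{lemma}
\begin{proof}
Let $\xi=(\xi_1,\xi_2)$ be a non-trivial zero over $\bar\bF_p$. Then so
is $\xi'=(\xi_1^p,\xi_2^p)$, and the two are linearly independent because
there is no rational zero. By hypothesis $g(\xi+\lambda\xi')$ is
divisible by $\lambda^j$, so $\xi$ has multiplicity at least $j$. The
same applies to $\xi'$.
\end{proof}

\begin{proposition}\label{pr:rank2}
Suppose that $G$ has a subgroup $E\cong\bZ/p\times\bZ/p$. Then $a=3$ and
$b=2$. If $p$ is odd, the polynomial part of $w|_E$ is an irreducible
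quadratic form $g$, and $z|_E\ne0$. If $p=2$ then
$z|_E=u_1^2u_2+u_1u_2^2$.
\end{proposition}
\begin{proof}
The degree of $\cP^iw$ is $2m+2i(p-1)$. So by Lemma~\ref{le:low}, this
class is a scalar multiple of a positive power of $w$ for $i\le m-2$ if
$b=a-1$, and for $i\le m-1$ if $b=a+1$.

If $p$ is odd, let $g$ be the polynomial part of $w|_E$. If $p=2$, write
$w|_E=g+u_1u_2h$ with $g,h\in\bF_2[s_1,s_2]$. We claim that $h=0$. If
$b=a-1$, this follows from
$0=\beta w|_E=(u_1^2u_2+u_1u_2^2)h$. If $b=a+1$, then $\cP^{m-1}w=0$,
since its degree $4m-2$ is not a multiple of $2m$. The component of
$\cP^{m-1}w|_E$ in $u_1u_2\bF_2[s_1,s_2]$ is $u_1u_2h^2$, and the claim
follows.

For every $p$, the form $g$ has degree $m$, and by~\eqref{eq:detect} it
has no non-trivial rational zero. If $b=a+1$, Lemma~\ref{le:binary}
gives $2m\le m$, which is absurd. So $b=a-1$ and $2(m-1)\le m$. Thus
$m=2$, $a=3$ and $b=2$.

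Now $g$ does not divide $\cP^1g$, so Lemma~\ref{le:P1w} shows that
$z|_E\ne0$. If $p=2$ then $g=s_1^2+s_1s_2+s_2^2$, and that lemma gives
$(z|_E)^2=\cP^1g=s_1^2s_2+s_1s_2^2$.
\end{proof}

\begin{proposition}\label{pr:selfcent}
Every subgroup $E\cong\bZ/p\times\bZ/p$ of $G$ is a Sylow $p$-subgroup of
its centraliser.
\end{proposition}
\begin{proof}
Otherwise $E$ lies in an abelian subgroup $E'$ of order $p^3$.

Suppose that $E'\cong\bZ/p^2\times\bZ/p$. For a suitable basis, the image
of $H^*BE'\to H^*BE$ is generated by $s_1$, $s_2$ and $u_2$. If $p=2$,
this image does not contain $z|_E$. If $p$ is odd, we get
$z|_E=u_2\ell$ for a non-zero linear form $\ell$ in $s_1,s_2$, and so
$\beta z|_E=s_2\ell$. But $\beta z$ is a scalar multiple of $w$, and $g$
is irreducible. In both cases we have a contradiction.

So $E'$ is elementary abelian. If $p$ is odd, the polynomial part of
$w|_{E'}$ is a quadratic form. If $p=2$ then $w|_{E'}$ lies in the
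kernel of $Sq^1$, which equals its image, so that
\[ w|_{E'}=Q^2+\varepsilon\,Sq^1(u_1u_2u_3) \]
for a quadratic form $Q$ in the $u_i$. By Lemma~\ref{le:P1w} we have
$Sq^3w=Sq^1Sq^2w=0$. Now $Sq^3(Q^2)=0$, while $Sq^3Sq^1(u_1u_2u_3)$
contains the monomial $u_1^4u_2^2u_3$. So $\varepsilon=0$. For every $p$,
\eqref{eq:detect} now gives a quadratic form in three variables over
$\bF_p$ with no non-trivial zero, contrary to the Chevalley--Warning
theorem.
\end{proof}

\begin{theorem}\label{th:Sylow}
Let $P$ be a Sylow $p$-subgroup of $G$. If $p=2$ then $P$ is cyclic,
dihedral, semidihedral or generalised quaternion. If $p$ is odd then
either $P$ is cyclic, or $P\cong\bZ/p\times\bZ/p$ and $N_G(P)/C_G(P)$ is
dihedral of order $2(p+1)$.
\end{theorem}
\begin{proof}
A $p$-group of rank one is cyclic or generalised quaternion, so suppose
that $P$ contains $E\cong\bZ/p\times\bZ/p$. Then $C_P(E)=E$. If $p=2$,
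this implies that $P$ is dihedral or semidihedral, by a lemma of
Suzuki~\cite[III.14.23 and III.11.9]{Huppert}.

Let $p$ be odd. The group $W=N_G(E)/C_G(E)$ fixes $w|_E$, so it lies in
the orthogonal group of the irreducible form $g$, which is dihedral of
order $2(p+1)$. This order is prime to $p$, so $N_P(E)=E$, and hence
$P=E$. By Swan's theorem, $H^*BG=(H^*BE)^W$. As $H^2BG=0$, the class
$u_1u_2$ is not invariant, so $W$ contains a reflection. Let $|W|=2r$,
with $r$ dividing $p+1$. Over $\bF_{p^2}$, the form $g$ is a scalar
multiple of a product $\alpha\alpha'$ of linear forms interchanged by
this reflection. Then $\alpha^r+(\alpha')^r$ is an invariant, of
cohomological degree $2r$, which is not divisible by $g$. By
Lemma~\ref{le:low} we have $2r>n_0=2p$, and so $r=p+1$.
\end{proof}

\begin{corollary}\label{co:necessity}
For every finite group $G$, condition {\rm (ii)} of
Theorem~\ref{th:hyper} implies {\rm (iv)}.
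\end{corollary}
\begin{proof}
We may assume that $G=G_0$ and $P_0\ne1$. Let
$Z=\pi_2BG\phat=H_2(G,\bZ)_{(p)}$, and let $\tilde G$ be the central
extension of $G$ by $Z$ classified by the identity in
$H^2(G,Z)\cong\Hom(Z,Z)$. Then $X=B\tilde G\phat$ is the $2$-connected
cover of $BG\phat$, and $\Omega X$ is a regular cover of
$\Omega BG\phat$ with group $Z$. Filtering $\bF_pZ$ by trivial modules
gives
\[ \dim H_n\Omega X\le|Z|\dim H_n\Omega BG\phat. \]
Since $X$ is not contractible, Theorem~\ref{th:chains} shows that it
satisfies Hypothesis~\ref{hy}. So Theorem~\ref{th:Sylow} applies to a
Sylow subgroup $\tilde P$ of $\tilde G$. If $p=2$, the listed class of
groups is closed under quotients, so it contains $P_0\cong\tilde P/Z$.
If $p$ is odd, then $\tilde P$ is abelian and $\tilde G$ has no quotient
of order $p$. By transfer, $\tilde P$ meets the centre of $\tilde G$
trivially, and so $Z=1$.
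\end{proof}

\section{Periodicity}\label{se:periodicity}

We now construct a periodicity element for the groups on the list, and
complete the proof of Theorem~\ref{th:hyper}. In cases (a) and (b) the
next proposition can be read off from~\cite{Levi,BG,Btame}, but a
direct proof is short.

\begin{proposition}\label{pr:tau}
Suppose that $G$ satisfies condition {\rm (iv)} of
Theorem~\ref{th:hyper}, with $P_0\ne1$. Then there is an element
$\tau\in H_*\Omega BG\phat$ of positive degree such that multiplication
by $\tau$, on either side, is injective with finite dimensional
cokernel.
\end{proposition}
\begin{proof}
Let $X=BG_0\phat$. Since $H_*\Omega BG\phat$ is free of finite rank over
$H_*\Omega X$ on either side, it is enough to find $\tau$ in the latter.
The Eilenberg--Moore spectral sequence
\[ E_2=\Tor^{H^*X}(\bF_p,\bF_p)\Rightarrow H^*\Omega X \]
is a spectral sequence of Hopf algebras~\cite{Clark}, and its dual has
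$E^2=\Ext_{H^*X}(\bF_p,\bF_p)$. We show that $E^\infty$ is free of
finite rank over a central subalgebra $\bF_p[\chi]$. Any representative
of $\chi$ then serves as $\tau$.

In cases (a) and (b), the group $G_0$ has no quotient of order $p$, and
$H^*X$ is a polynomial ring modulo one relation; see the list
in~\cite[\S1.2]{Btame}. The degrees are as follows, where $q\ge2$ is the
inertial index.
\[
\begin{array}{l|c|c|c}
P_0&\text{generators}&\text{relation}&\text{Poincar\'e series of }E_2\\ \hline
\text{cyclic}&2q-1,\ 2q&4q-2&(1+t^{2q-1})/(1-t^{2q-2})\\
\text{quaternion}&3,\ 4&6&(1+t^3)/(1-t^2)\\
\text{semidihedral}&3,\ 4,\ 5&10&(1+t^3)/(1-t^2)\\
\text{dihedral}&2,\ 3,\ 3&6&(1+t)(1+t^2)^2/(1-t^4)
\end{array}
\]
As the Ext algebra of a hypersurface, $E^2$ has the required form. In
each row, $D(E_2)$ has just one odd member $a$, coming from the even
degree generator. By connectivity, that generator has non-zero
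suspension. This is a primitive of odd degree, hence indecomposable, and
so $a\in D(E_\infty)$. By Proposition~\ref{pr:moves} we have
$D(E_2)\rightsquigarrow D(E_\infty)$, and the only chain involved must
have value $a$. So $D(E_2)=D(E_\infty)$, and the spectral sequence
collapses.

In case (c), an automorphism of $P_0$ of order $p+1$ acts irreducibly,
and it follows that the automiser $W$ is the orthogonal group of an
irreducible form $g=s_1^2-cs_2^2$. It is a reflection group with degrees
$2$ and $p+1$. By Solomon's theorem~\cite{Solomon},
\[ H^*X=(H^*BP_0)^W=\bF_p[w,w']\otimes\Lambda(z,z'), \]
where $w=g$, $z=s_1u_1-cs_2u_2$, $|w'|=2p+2$ and $|z'|=2p+1$. Now
\[ \beta\cP^1z=s_1^{p+1}-cs_2^{p+1}=\tfrac12\cP^1g \]
is not divisible by $g$, by Lemma~\ref{le:binary}. So we may take
$w'=\beta\cP^1z$. Then $\sigma w'=\pm\beta((\sigma z)^p)=0$, and the
spectral sequence does not collapse.

We have $E^2=\bF_p[x,x']\otimes\Lambda(y,y')$, on primitive generators
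of filtration one and total degrees $2$, $2p$, $3$ and $2p+1$.
Differentials preserve primitives, raise filtration, and lower total
degree by one. So the only possible differential on a generator takes
$y'$ to a non-zero multiple of $x^p$, and it must occur. The next page
is $\bF_p[x,x']/(x^p)\otimes\Lambda(y)$, and there is no room for more
differentials. We take $\chi=x'$.
\end{proof}

From now on we write $A=C^*BG$, and tensor products over $A$ are
derived. An $A$-module is \emph{small} if it lies in $\Thick(A)$. We
recall two standard facts.

\begin{lemma}\label{le:small}
An object $U$ of $\Db(A)$ is small if and only if $H^*(k\otimes_AU)$ is
finite dimensional. It lies in $\Thick(k)$ if and only if $H^*U$ is
finite dimensional.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Use normalised cochains, so that
$A^0=k$ and $A^{<0}=0$. Then $U$ has a minimal semifree
resolution~\cite[Part~IV]{KM}, with space of generators
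$H^*(k\otimes_AU)$. This gives the first statement. For the second,
replace $U$ by a minimal strictly unital $A_\infty$ module. Operations
by elements of positive degree raise degree, so filtering by degree
gives quotients which are sums of shifts of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyper}]
Clearly (i) implies (ii), and (ii) implies (iv) by
Corollary~\ref{co:necessity}. For the rest, recall that
$\Hom^*_{\D(A)}(U,k)$ is dual to $H^*(k\otimes_AU)$, and that for $U=k$
it is the algebra $H_*\Omega BG\phat$; see~\cite{DGI}.

Assume (iv). If $P_0=1$ then $k$ is small, and (iii) holds trivially.
Otherwise, Proposition~\ref{pr:tau} gives a map
$\tau\colon\Sigma^{|\tau|}k\to k$ whose cone is small by
Lemma~\ref{le:small}. This proves (iii).

Finally, an isomorphism in $\Dsg(A)$ is a zigzag of maps with small
cones, so it induces an isomorphism on $H^i(k\otimes_A-)$ for all large
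$i$. Thus (iii) implies that the numbers $\dim H_i\Omega BG\phat$ are
eventually periodic, which gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:one-relation}]
If $H^*BG$ has one relation then the $E_2$ page of the Eilenberg--Moore
spectral sequence has bounded dimensions, so Theorem~\ref{th:hyper}
applies. Here $G=G_0$, and a non-trivial cyclic Sylow $2$-subgroup would
give a subgroup of index two. The converse is contained in the table
above.
\end{proof}

\section{Centralisers}\label{se:centralisers}

In this section we show that finite representation type forces
centralisers to be $p$-nilpotent. This is an analogue of Auslander's
theorem that finite Cohen--Macaulay type forces an isolated singularity.

We use the homotopy category $\KInj(kG)$ of complexes of injective
modules, as described by Benson and Krause~\cite{BK}. Its compact
objects form $\Db(kG)$, via injective resolutions $M\mapsto\mathsf{i}M$,
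and its acyclic complexes form $\StMod(kG)$. Projective, injective and
Tate resolutions of $k$ give a triangle $\pk\to\ik\to\tk$. The functor
\[ F=C^*(BG;-)\colon\KInj(kG)\to\D(A) \]
has a fully faithful left adjoint $L$, with image the localising
subcategory $\Loc(\ik)$. The cone of the counit $LFY\to Y$ is killed
by $F$.

The complex $\pk$ is the stable Koszul complex on a system of parameters
for $H^*BG$; see~\cite{G95,BK}. This has two consequences. First, $\tk$
is a homotopy colimit of objects $C_n$ of $\Thick(\ik)$, under $\ik$,
such that each map $\ik\to C_n$ has perfect cone. Second, $\tk\otimes Y$
is finitely built from localisations $Y[\zeta^{-1}]$, with $\zeta$ of
positive degree. The second gives the following.

\begin{lemma}\label{le:tk}
If $FY$ has finite dimensional cohomology then $F(\tk\otimes Y)=0$. If
in addition $Y$ lies in $\Loc(\ik)$ then $\tk\otimes Y=0$.\qed
\end{lemma}

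So the functor $T=\tk\otimes L(-)\colon\D(A)\to\StMod(kG)$ satisfies
$TA=k$ and $Tk=0$. For a finitely generated $kG$-module $M$, the counit
gives a triangle
\begin{equation}\label{eq:counit}
TFM\to M\to M''\qquad\text{with}\quad\hat H^*(G,M'')=0.
\end{equation}
The modules in the next proof are of the kind introduced by Benson,
Carlson and Robinson~\cite{BCR}.

\begin{lemma}\label{le:split}
Let $Z\le G$ have order $p$, and let $M=k(G/Z)$. Suppose that there is a
triangle $M'\to M\to M''$ in $\stmod(kG)$ with $M'$ in $\Thick(k)$ and
$\hat H^*(G,M'')=0$. Then $C_G(Z)$ is $p$-nilpotent.
\end{lemma}
\begin{proof}
By Tate duality, there are no non-zero stable maps in either direction
between $\Thick(k)$ and modules without Tate cohomology. So the triangle
splits, and every indecomposable summand of $M$ with non-zero Tate
cohomology lies in $\Thick(k)$.

Let $N=N_G(Z)$ and $C=C_G(Z)$, and suppose that $C$ is not
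$p$-nilpotent. Then neither is $C/Z$. Let $U$ be the projective cover of
$k$ for $N/Z$. It has a composition factor $S$ on which $C$ acts
non-trivially. For otherwise $O^p(C/Z)$ would act trivially on a
non-zero projective module, and would be a $p'$-group. Let $V$ be the
projective cover of $S$ for $N/Z$, and regard $U$ and $V$ as
$kN$-modules. Both are summands of $k(N/Z)$.

The spectral sequence of $Z\trianglelefteq N$ gives
$H^j(N,V)=(H^j(Z,k)\otimes V)^{N/Z}$. This is zero, because $V$ has socle
$S$ and $C$ acts trivially on $H^j(Z,k)$. Since $V$ is periodic, we have
$\hat H^*(N,V)=0$. On the other hand, a non-zero map between modules on
which $Z$ acts trivially is not a transfer from the trivial subgroup, so
it is stably non-zero. Hence $\hat H^0(N,U)\ne0$, and there is a stably
non-zero map $V\to U$.

The induced map $V{\uparrow}^G\to U{\uparrow}^G$ is stably non-zero,
since its restriction to $N$ has the original map as a summand. By Green
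correspondence, $U{\uparrow}^G$ is stably indecomposable. It is a summand
of $M$ with non-zero Tate cohomology, so it lies in $\Thick(k)$. But
$V{\uparrow}^G$ has no Tate cohomology, which is a contradiction.
\end{proof}

\begin{proposition}\label{pr:isolated}
If $\Dsg(A)$ or $\Dcsg(A)$ has finite representation type, then $C_G(Z)$
is $p$-nilpotent for every subgroup $Z$ of order $p$.
\end{proposition}
\begin{proof}
In each case we produce the triangle required by Lemma~\ref{le:split}.

Suppose that $\Dsg(A)$ has finite representation type. Let
$Y=FM=C^*BZ$, and choose $\zeta\in H^*BG$ of positive even degree with
non-zero restriction to $Z$. It acts centrally on $\Dsg(A)$. Write
$U/\zeta^n$ for the cone of $\zeta^n$ on $U$, which is killed by
$\zeta^{2n}$. By finiteness, there is an $r>0$ such that every object of
$\Dsg(A)$ killed by a power of $\zeta$ is killed by $\zeta^r$. Applying
this to $Y/\zeta^{2r}$, we find that
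\[ \zeta^r=\zeta^{2r}\phi\quad\text{in }\End^*_{\Dsg(A)}(Y) \]
for some $\phi$. So $\varepsilon=\zeta^r\phi$ is an idempotent, with
$\zeta^r\varepsilon=\zeta^r$.

Let $U$ be the cone of $1-\varepsilon$. In the idempotent completion of
$\Dsg(A)$ it is $\varepsilon Y\oplus\Sigma\varepsilon Y$, on which
$\zeta$ is invertible. So $U/\zeta$ is small. As $\zeta$ maps to zero in
$k$, the complex $k\otimes_AU$ is a summand of $k\otimes_A(U/\zeta)$. By
Lemma~\ref{le:small}, $U$ is small. Hence $\varepsilon=0$, so $\zeta^r$
kills $Y$, and $Y$ is a summand of $Y/\zeta^r$ in $\Dsg(A)$. The module
$Y/\zeta^r$ has finite dimensional cohomology, so $Y$ lies in
$\Thick(A,k)$. Thus $TY$ lies in $\Thick(k)$, and~\eqref{eq:counit} is
the required triangle.

Now suppose that $\Dcsg(A)$ has finite representation type. For $U$ and
$U'$ in $\Thick(\ik)$, a map $U\to\tk\otimes U'$ factors through some
$C_n\otimes U'$, which is stably isomorphic to $U'$. So the images under
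$T$ of the small modules form a triangulated subcategory of
$\stmod(kG)$, and their summands make up $\Thick(k)$. Since $T$ factors
through $\Dcsg(A)$, the Krull--Schmidt theorem shows that $\Thick(k)$
has finitely many indecomposables. So $M$ has a minimal right
$\Thick(k)$-approximation $M'\to M$. By Wakamatsu's
lemma~\cite[Lemma~2.1]{Jorgensen}, its cone receives no non-zero map
from $\Thick(k)$, and this is the required triangle.
\end{proof}

\section{A model for the singularity category}\label{se:model}

In this section we prove Theorem~\ref{th:model}, and we assume its
hypothesis on centralisers. Two known results then apply. By
Benson~\cite[Theorem~1.4]{B95}, extending~\cite{BCR}, the trivial module
generates $\stmod(\Lambda)$ as a thick subcategory. By Benson and
Greenlees~\cite[Theorem~1.9]{BG2}, every object of $\Db(A)$ is
isomorphic to $FM$ for some $M$ in $\Db(kG)$, and hence for some $M$ in
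$\Db(\Lambda)$.

Let $I_k$ be the injective hull of $k$, and let
$\cI=\Thick(I)\subseteq\Db(\Lambda)$. We have $Fk=A$, $FI_k=k$ and
$FI=0$. The quotient below is a relative singularity category, in the
sense studied by Kalck and Yang~\cite{KY}.

\begin{proposition}\label{pr:quotient}
The functor $F$ induces an equivalence $\Db(\Lambda)/\cI\simeq\Db(A)$.
\end{proposition}
\begin{proof}
The functor is essentially surjective, and its source is generated by
$k$ and $I_k$. So we need only show that it is bijective on maps from
these two objects to a bounded complex $M$. There are no non-zero maps
from $k$ to $\cI$, so for $k$ both sides are $H^0(G,M)$.

For $I_k$ we use a squeezed resolution, as in Benson~\cite{B09}:
\[ J=(I_k=J^0\to J^1\to J^2\to\cdots). \]
To form $J^{n+1}$, take the cokernel of $J^{n-1}\to J^n$, factor out the
largest submodule with only trivial composition factors, and take the
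injective hull. Thus $J^n$ lies in $\cI$ for $n>0$, and the cohomology
of the complex $J$ has only trivial composition factors. Being bounded
below, $J$ is the homotopy colimit of the injective resolutions of its
canonical truncations. So it lies in $\Loc(\ik)$. The projection
$J\to I_k$ induces an isomorphism $FJ\to FI_k=k$, and therefore
$J\cong Lk$.

By Lemma~\ref{le:tk} we have $J\cong\pk\otimes J$, so $J$ is
homotopically projective. Let $J_n$ be the brutal truncation
$J^0\to\dots\to J^n$, and let $\sfK$ be the homotopy category of
complexes. Since $M$ is bounded, $F$ induces isomorphisms
\[ \Hom_{\D(A)}(k,FM)\cong\Hom_{\sfK}(J,\mathsf{i}M)
\cong\Hom_{\sfK}(J,M)\cong\varinjlim_n\Hom_{\Db(\Lambda)}(J_n,M). \]
Call the last term $\Phi(M)$. The first term shows that $\Phi$ inverts
every map $M\to M'$ with cone in $\cI$. The maps $J_n\to I_k$ also have
cones in $\cI$, so
\[ \Hom_{\Db(\Lambda)/\cI}(I_k,M)
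\cong\varinjlim_n\varinjlim_{M\to M'}\Hom_{\Db(\Lambda)}(J_n,M')
\cong\varinjlim_{M\to M'}\Phi(M')\cong\Phi(M). \]
These identifications are compatible with $F$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
By Proposition~\ref{pr:quotient},
\[ \Dcsg(A)\simeq\Db(\Lambda)/\Thick(I_k,I),\qquad
\Dsg(A)\simeq\Db(\Lambda)/\Thick(k,I). \]
The first is $\stmod(\Lambda)$, by Rickard~\cite[Theorem~2.1]{Rickard}.
For the second, $\Hom_\Lambda(I,-)$ exhibits the finitely generated
$\Gamma$-modules as the Serre quotient by the modules with only trivial
composition factors. So by~\cite[Theorem~3.2]{Miyachi} it induces an
equivalence $\Db(\Lambda)/\Thick(k)\simeq\Db(\Gamma)$, taking $I$ to
$\Gamma$. Rickard's theorem now applies to $\Gamma$.
\end{proof}

\section{The groups of finite representation type}\label{se:classification}

In this section we combine the preceding results to prove
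Theorem~\ref{th:frt}. We first need to pass from $G_0$ to $G$.

\begin{lemma}\label{le:fpf}
Suppose that centralisers of elements of order $p$ in $G$ are
$p$-nilpotent. Let $V$ be a $p$-subgroup which is normalised, but not
centralised, by a $p'$-element $g$. Then $C_V(g)=1$. If $V$ is abelian,
then the Sylow $p$-subgroups of $C_G(V)$ lie in $G_0$.
\end{lemma}
\begin{proof}
Suppose that $g$ fixes an element $x\in V$ of order $p$. Then $g$
normalises $C_V(x)$ inside the $p$-nilpotent group $C_G(x)$, and so
centralises it. By Thompson's $A\times B$ lemma, $g$ centralises $V$, a
contradiction.

Let $V$ be abelian, and let $R\ge V$ be a Sylow $p$-subgroup of
$C_G(V)$. By the Frattini argument, we may choose $g$ to normalise $R$
as well. Then $C_R(g)=1$, so $R=[R,g]\le G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frt}]
If $P$ is cyclic or dihedral, then centralisers of elements of order $p$
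are $p$-nilpotent, by Frobenius' normal complement theorem. So part (i)
follows from Proposition~\ref{pr:isolated}, Theorem~\ref{th:model}, and
the fact that $\Lambda$ has finite representation type exactly when $P$
is cyclic.

For (ii), suppose first that $\Dsg(A)$ has finite representation type.
The shift permutes the finitely many indecomposables, so some power of
it fixes $k$. Hence $G$ satisfies condition (iv) of
Theorem~\ref{th:hyper}, with $P_0=P\cap G_0\ne1$. By
Proposition~\ref{pr:isolated}, we may apply Lemma~\ref{le:fpf}.

Case (c) is excluded, because a reflection has fixed points. If $P_0$ is
semidihedral or generalised quaternion then, as $G_0$ has no subgroup of
index two, Alperin's fusion theorem and the focal subgroup theorem show
that $G_0$ induces an automorphism of order three on some quaternion
subgroup of order eight. This fixes the centre of that subgroup, so
these cases are excluded too.

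If $P_0$ is cyclic, its subgroup $V$ of order $p$ is central in $P$. By
Burnside's theorem, $V$ is normalised but not centralised by some
$p'$-element. So $P\le G_0$, and $P$ is cyclic. If $P_0$ is dihedral,
$G_0$ induces an automorphism of order three on a four subgroup $V$ of
$P_0$. Then $C_P(V)=C_{P_0}(V)=V$, so $P$ is dihedral or semidihedral by
Suzuki's lemma. Thus $G$ appears in the table.

Conversely, each row of the table determines the fusion system. In the
last row, this is because the four subgroups must be essential and the
quaternion subgroups cannot be. As $P$ has rank less than $p^2$, the
fusion system determines $BG\phat$, by~\cite[Proposition~1.1 and
Theorem~E]{BLO}. So we may compute the algebra $\Gamma$ of
Theorem~\ref{th:model} for one group of each kind.

For the first row, take $G=\bZ/p^n\rtimes\bZ/q$. There are $q$ simple
modules, and their injective hulls are uniserial of length $q\mu+1$,
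with the simples repeating cyclically. Deleting the trivial composition
factors shows that $\Gamma$ is the symmetric Nakayama algebra with $q-1$
simple modules and Loewy length $(q-1)\mu+1$. This is the Brauer star
with $q-1$ edges and multiplicity $\mu$.

For the second row, take $G=PSL(2,r)$, where the $2$-part of $r-1$ is
$4m$. By Erdmann~\cite{Erdmann}, the principal block has simple modules
$k$, $S_1$ and $S_2$. The injective hull $I_1$ of $S_1$ is uniserial of
length $4m+1$, with factors
\[ S_1,\ k,\ S_2,\ k,\ S_1,\ \dots,\ k,\ S_1, \]
and similarly for $I_2$. So $\Gamma$ is the symmetric Nakayama algebra
with two simple modules and Loewy length $2m+1$.

For the last two rows, take $G=PGL(2,r)$ and $G=PGL^*(2,r)$
respectively, where the $2$-part of $r-1$ is $2m$. In the second case
$r$ is a square, and $G$ is the extension of $PSL(2,r)$ by the product of
the diagonal and field automorphisms of order two. In both cases
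$G_0=PSL(2,r)$ has index two, and $G$ fuses its two classes of
non-trivial unipotent elements, so it interchanges $S_1$ and $S_2$. Thus
$I=I_1{\uparrow}^G$, and
\[ \End_{kG}(I)\cong\Hom_{kG_0}(I_1,I_1\oplus I_2) \]
has dimension $m+1$. A map $I_1\to I_2$ with image
$\operatorname{rad}^2I_2$ gives an endomorphism of $I$ whose restriction
to $G_0$ has image $\operatorname{rad}^2(I_1\oplus I_2)$. The modules
$I_1$ and $I_2$ now have length $2m+1$, so this endomorphism is
nilpotent with non-zero $m$th power. Hence
$\Gamma\cong k[x]/(x^{m+1})$, the Brauer tree algebra with one edge and
multiplicity $m$.
\end{proof}

\begin{remark}
The groups of~\cite{BG} are therefore the only ones, apart from
$p$-nilpotent groups with cyclic Sylow subgroups, for which both
categories have finite representation type. At odd primes they are the
only ones with a non-zero singularity category of finite representation
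type. We have not determined where the boundary between tame and wild
lies for the remaining groups.
\end{remark}

\end{document}
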